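\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\xx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Gr}{\|\mathcal L_m^k\|}
\newcommand{\Ccon}{C_{\ell,m}^{k,n}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Intervals of Weighted Poisson--Delaunay Mosaics\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-plane cuts the Voronoi tessellation of a Poisson point process in $\R^n$ in a weighted Voronoi tessellation, and the radius function groups the simplices of the dual mosaic into intervals. Edelsbrunner and Nikitenko determined the expected number of intervals of each type up to a constant, which they computed for $k\le2$. We compute this constant for every type and all $k\le n$, as a single integral and as a finite expression. This includes the unweighted case, $k=n$. We also find its asymptotic value as $k\to\infty$, uniformly in the type and in $n$. As an application, we identify the type of the typical interval in high dimensions.
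\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a stationary Poisson point process with density $\rho$ in $\R^n$, and fix a subspace $\R^k\subseteq\R^n$ with $1\le k\le n$. The \emph{weighted Poisson--Delaunay mosaic} has a $j$-simplex for any $j+1$ points of $X$ whose Voronoi domains meet in $\R^k$. For $k=n$, it is the usual Poisson--Delaunay mosaic. To a simplex we assign the smallest sphere centered in $\R^k$ that passes through its points and encloses no point of $X$. The simplices with a given sphere form an \emph{interval}, $\{Q\mid L\subseteq Q\subseteq U\}$, whose \emph{type} is $(\ell,m)=(\dim L,\dim U)$. If the mosaic is built in the order of increasing radius, then the homotopy type changes only at the intervals with $\ell=m$, which are the \emph{critical simplices} \cite{BaEd}.

Write $\nu_n$ for the volume of the unit ball in $\R^n$, $\sigma_n=2\pi^{n/2}/\Gamma(n/2)$ for the area of its boundary, and $\gamma$ for the lower incomplete Gamma function. Edelsbrunner and Nikitenko \cite{EN} prove that the expected number of intervals of type $(\ell,m)$ with center in a Borel set $\Omega\subseteq\R^k$ and radius at most $r_0$ is
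\begin{equation}
\label{eq:EN}
 \Ccon\cdot\frac{\gamma(m+1-\frac kn;\,\rho\nu_nr_0^n)}{\Gamma(m+1-\frac kn)}\cdot\rho^{k/n}\|\Omega\| .
\end{equation}
The case $k=n$ is due to Edelsbrunner, Nikitenko and Reitzner \cite{ENR}. There the vertices have radius zero and we set $C_{0,0}^{n,n}=1$. In both papers, the constant is an integral over $m+1$ points on a sphere. All types are evaluated for $k\le2$ in \cite{EN} and for $k=n\le4$ in \cite{ENR}. The first open question in \cite{EN} asks for the remaining constants or, failing that, for their behavior as $k$ and $n$ grow. We answer both parts.

Throughout the paper, we use the abbreviations
\[
 p=k-m+1,\qquad A=\frac{n(m+1)-k}{2},\qquad
 K_m=\frac{2p\,\sigma_{n+1}^{m+1}\,\Gamma(m+1-\frac kn)}{n\,\sigma_{k+1}\,\nu_n^{m+1-k/n}} .
\]
We also need the distribution function of one coordinate of a uniform point on the $n$-sphere,
\[
 \Phi(v)=\frac12+\frac{\sigma_n}{\sigma_{n+1}}\int_0^v(1-t^2)^{\frac n2-1}\dd t .
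\]
It is holomorphic in the plane slit along $\pm[1,\infty)$, and $\Phi(-v)=1-\Phi(v)$. Powers are principal values, and vertical lines are oriented upward.

\begin{theorem}[Main Result]
\label{thm:main}
Let $0\le\ell\le m\le k\le n$ with $k\ge1$ and $(m,k)\ne(0,n)$. Then
\begin{equation}
\label{eq:main}
 \Ccon=\frac{K_m}{(\ell+1)!\,(m-\ell)!}\cdot\frac1{2\pi\ii}\int_{\re v=\frac12}
 \frac{(1-\Phi(v))^{m-\ell}\,\bigl[\Phi(v)^{\ell+1}-(\Phi(v)-1)^{\ell+1}\bigr]}{(1-v^2)^{A}\,v^{p+1}}\dd v .
\end{equation}
\end{theorem}

Theorem~\ref{thm:finite} evaluates this integral in finite terms, and Table~\ref{tbl:constants} lists some values. Theorem~\ref{thm:asymp} gives the constants up to a factor $1+o(1)$ as $k\to\infty$, with no restriction on how $\ell$, $m$ and $n$ depend on $k$. It implies that the typical interval has type close to $(0.567k,\,0.878k)$, regardless of $n$, and that critical simplices make up an exponentially small fraction of the intervals.

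The closest results since \cite{EN} concern the total number of $j$-simplices. Kabluchko \cite{Kab} computes it for $k=n$ by determining the expected face numbers of the typical Poisson--Voronoi cell. Gusakova, Kabluchko and Th\"ale \cite{GKT} treat $k<n$ by identifying the slice as a $\beta$-Voronoi tessellation, and they find its limit for fixed $k$ and $n\to\infty$. These totals are $k+1$ linear combinations of the $\binom{k+2}2$ constants, and they do not give the dependence on the radius. The constants with $\ell=m$ can be extracted from the classical formula for the Euler characteristic of a Boolean model \cite[Section 9.1]{SW}, which does not see the other types. Our integral resembles those for angle sums in \cite{Kab}, where residues are also used for the evaluation, but we derive it without angles. Related results on beta-distributed points, without the volume weight needed here, are in \cite{KP,KS}. For face numbers of related polytopes in high dimensions, see \cite{HHRT,Kab2}.

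\para{Outline.}
Section~\ref{sec:gauss} solves the underlying problem for Gaussian points. Section~\ref{sec:proof} passes from Gaussian points to points on a sphere and proves the main result. Section~\ref{sec:comp} evaluates the integral. Section~\ref{sec:high} derives the asymptotics. Section~\ref{sec:disc} lists open questions. Appendix~\ref{app} collects facts on log-concave densities.

\section{Gaussian Points}
\label{sec:gauss}

We first recall the integral that defines the constants. Then we show that its Gaussian analog involves only independent real variables. In this section, $m\ge1$.

\para{Signs of barycentric coordinates.}
For points $\xx=(x_0,\dots,x_m)$ in $\R^m$, let $w=w(\xx)\in\R^{m+1}$ be the vector of cofactors, $w_i=(-1)^i\det(x_j)_{j\ne i}$. Then $\sum w_ix_i=0$, and $|\sum w_i|$ is $m!$ times the volume of the simplex. The barycentric coordinates of the origin are $w_i/\sum_jw_j$, and the negative ones correspond to the facets that are visible from the origin. For $\eps\in\{\pm1\}^{m+1}$, define
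\[
 \psi_\eps(\lambda)=(\lambda_0+\dots+\lambda_m)_+^p\prod_{i=0}^m\mathbf 1\{\eps_i\lambda_i>0\},
 \qquad h_\eps(\xx)=\psi_\eps(w)+\psi_\eps(-w).
\]
Thus $h_\eps=|\sum w_i|^p$ if the barycentric coordinates have signs $\eps$, and $h_\eps=0$ otherwise.

Let $S$ be the unit sphere in $\R^{m+n-k}$, write $\mathbf u'$ for the projection of $\mathbf u\in S^{m+1}$ to $(\R^m)^{m+1}$, and let $\Gr=\sigma_p\sigma_{p+1}\cdots\sigma_k/(\sigma_1\cdots\sigma_m)$ be the measure of the Grassmannian. The expressions in \cite[Section 5]{EN} and \cite[Theorem 1]{ENR} integrate over the simplices with $m-\ell$ visible facets. The $\binom{m+1}{\ell+1}$ choices of these facets contribute equally, so
\begin{equation}
\label{eq:start}
 \Ccon=\frac{\Gamma(m+1-\frac kn)}{(\ell+1)!\,(m-\ell)!\,n\,\nu_n^{m+1-k/n}}\cdot J_\ell,
 \qquad J_\ell=\Gr\int_{S^{m+1}}h_\eps(\mathbf u')\dd\mathbf u,
\end{equation}
where $\eps$ is any vector with $\ell+1$ positive entries. We normalize by writing
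\begin{equation}
\label{eq:I}
 J_\ell=\frac{2p\,\sigma_{n+1}^{m+1}}{\sigma_{k+1}}\,I_\ell,
 \qquad\text{so that}\qquad \Ccon=\frac{K_m\,I_\ell}{(\ell+1)!\,(m-\ell)!},
\end{equation}
and we set $I_{-1}=0$. The next lemma uses Wendel's reflections \cite{Wen}, as in \cite{ENR}.

\begin{lemma}[Monotonicity]
\label{lem:mono}
$0\le I_0\le I_1\le\dots\le I_m$.
\end{lemma}
\begin{proof}
Replacing $x_i$ by $-x_i$ preserves the measure and, up to an overall sign, changes only the sign of $w_i$. Since $h_\eps$ is even in $w$, its average over all $2^{m+1}$ reflections is $2^{-m}(\sum\eps_i|w_i|)_+^p$. This is nondecreasing in each $\eps_i$.
\end{proof}

\para{Gaussian weights.}
The kernel of a Gaussian matrix is uniformly distributed. This is the principle behind the work of Baryshnikov and Vitale \cite{BV}, and behind the solution of the Gaussian Sylvester problem in \cite{FNP}. We apply it with a separate variance for each point.

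\begin{lemma}[Gaussian Weights]
\label{lem:gauss}
For complex $\alpha_0,\dots,\alpha_m$ with positive real parts,
\[
 \Gr\int h_\eps(\xx)\prod_{i=0}^me^{-\alpha_i\|x_i\|^2}\dd\xx
 =\frac{2}{(p-1)!\,\sigma_{k+1}}\int_{\R^{m+1}}\psi_\eps(\lambda)\prod_{i=0}^m
 \Bigl(\frac\pi{\alpha_i}\Bigr)^{\frac{k+1}2}\frac{e^{-\lambda_i^2/4\alpha_i}}{\sqrt{4\pi\alpha_i}}\dd\lambda .
\]
\end{lemma}
\begin{proof}
Both sides are holomorphic, so we may assume $\alpha_i>0$. Let $\mathbf g$ be an $m\times(m+1)$ standard normal matrix with columns $g_i$. Multiplying $\mathbf g$ on the right by a rotation preserves its distribution and rotates $w(\mathbf g)$. Hence the direction of $w(\mathbf g)$ is uniform and independent of its length. By the Cauchy--Binet formula, $\|w(\mathbf g)\|^2=\det\mathbf g\mathbf g^T$. Orthogonalizing the rows shows that this is a product of independent variables $\chi_2^2,\dots,\chi_{m+1}^2$, where the index is the number of degrees of freedom. Therefore $w(\mathbf g)$ is distributed as $\chi_2\cdots\chi_m\,\xi$, with $\xi$ an independent standard normal vector in $\R^{m+1}$.

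The substitution $x_i=g_i/\sqrt{2\alpha_i}$ multiplies $w_i$ by $\sqrt{2\alpha_i}\prod_j(2\alpha_j)^{-1/2}$. As $\psi_\eps$ is homogeneous of degree $p$, the left-hand side equals
\[
 2\,\Gr\prod_{j=2}^m\E[\chi_j^p]\cdot\prod_{i=0}^m\Bigl(\frac\pi{\alpha_i}\Bigr)^{\frac m2}(2\alpha_i)^{-\frac p2}
 \cdot\E\bigl[\psi_\eps(\sqrt{2\alpha_0}\,\xi_0,\dots,\sqrt{2\alpha_m}\,\xi_m)\bigr].
\]
We have $\E[\chi_j^p]=(2\pi)^{p/2}\sigma_j/\sigma_{j+p}$ and $\sigma_p\sigma_{p+1}=2(2\pi)^p/(p-1)!$, which gives
\[
 \Gr\prod_{j=2}^m\E[\chi_j^p]=(2\pi)^{\frac{p(m-1)}2}\frac{\sigma_p\sigma_{p+1}}{\sigma_1\sigma_{k+1}}
 =\frac{(2\pi)^{p(m+1)/2}}{(p-1)!\,\sigma_{k+1}} .
\]
The claim follows because $m+p=k+1$.
\end{proof}

\section{Expected Number of Intervals}
\label{sec:proof}

For a polynomial $g$ of degree at most $m$, set
\begin{equation}
\label{eq:bracket}
 \langle g\rangle_m=\frac1{2\pi\ii}\int_{\re v=\frac12}\frac{g(\Phi(v))}{(1-v^2)^A\,v^{p+1}}\dd v,
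 \qquad P_j=\bigl\langle\phi^j(1-\phi)^{m-j}\bigr\rangle_m .
\end{equation}
In the strip $|\re v|\le\frac12$, we have $\Phi(v)=O(|v|^{\re n-1}\log|v|)$ as $v\to\infty$. The integrand is therefore
\begin{equation}
\label{eq:decay}
 O\bigl(|v|^{-\re n-2}\log^m|v|\bigr),
\end{equation}
locally uniformly for complex $n$ with $\re n\ge1$. In particular, we may replace the line by the imaginary axis with a small detour to the right of the origin. The main step is the following relation.

\begin{lemma}[Consecutive Types]
\label{lem:consec}
For $m\ge1$ and $0\le j\le m$, we have $I_j+I_{j-1}=P_j$.
\end{lemma}
\begin{proof}
For $n>k$, the projection of the surface measure on $S$ to $\R^m$ has density $\sigma_{n-k}(1-\|x\|^2)_+^{(n-k)/2-1}$. Inserting it in \eqref{eq:start} defines $J_\ell$ and $I_\ell$ as holomorphic functions of $n$ in $\re n>k$. As $n\downarrow k$, the measure with this density converges weakly to the surface measure on the unit sphere in $\R^m$. The function $h_\eps$ is locally bounded and is continuous wherever all $w_i\ne0$, which holds almost everywhere for the limit measure. So $I_\ell$ is continuous at $n=k$. By \eqref{eq:decay}, $P_j$ is also holomorphic in $\re n>k$ and continuous at $n=k$. It thus suffices to prove the relation for real $n>2k+2$.

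\emph{Step 1: superposition of Gaussians.}
For $z>1$ and real $t$, Laplace inversion gives the absolutely convergent integral
\begin{equation}
\label{eq:laplace}
 \sigma_{2z}\,t_+^{z-1}=\frac1{\pi\ii}\int_{\re\alpha=1}e^{\alpha t}\Bigl(\frac\pi\alpha\Bigr)^z\dd\alpha .
\end{equation}
We use it for each point, with $t=1-\|x_i\|^2$ and $z=(n-k)/2$, and apply Lemma~\ref{lem:gauss}. The result is
\begin{equation}
\label{eq:signed}
 I_\ell=\frac1{p!}\int_{\R^{m+1}}\psi_\eps(\lambda)\prod_{i=0}^m\Lambda(\lambda_i)\dd\lambda,
 \qquad
 \Lambda(y)=\frac1{\pi\ii\,\sigma_{n+1}}\int_{\re\alpha=1}e^\alpha\Bigl(\frac\pi\alpha\Bigr)^{\frac{n+1}2}\frac{e^{-y^2/4\alpha}}{\sqrt{4\pi\alpha}}\dd\alpha .
\end{equation}
To justify the changes in the order of integration, note that $|e^{-\alpha\|x\|^2}|=e^{-\|x\|^2}$ and $|e^{-y^2/4\alpha}|=e^{-y^2/4|\alpha|^2}$ on the line. Hence the integral of $(1+|y|)^p\,|e^{-y^2/4\alpha}/\sqrt\alpha|$ over $y$ is $O(|\alpha|^{p+1/2})$, which suffices since $n>2p+2$. It also follows that $(1+|y|)^p\Lambda(y)$ is integrable. The function $\Lambda$ is even, and a second use of \eqref{eq:laplace} gives its Fourier transform,
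\begin{equation}
\label{eq:fourier}
 \int_\R e^{\ii uy}\Lambda(y)\dd y=(1-u^2)_+^{\frac{n-1}2}.
\end{equation}

\emph{Step 2: the one-sided transform.}
Let $F(s)=\int_0^\infty e^{-sy}\Lambda(y)\dd y$, which is continuous for $\re s\ge0$. Inverting \eqref{eq:fourier}, we get
\[
 F(s)=\frac1{2\pi}\int_{-1}^1\frac{(1-u^2)^{(n-1)/2}}{s-\ii u}\dd u\qquad(\re s>0).
\]
The $u$-derivative of $(1-u^2)^{(n+1)/2}/(s-\ii u)$ integrates to zero over $[-1,1]$. After writing $1-u^2=1+s^2-(s-\ii u)(s+\ii u)$, this identity becomes
\[
 (1+s^2)F'(s)-(n-1)sF(s)=-\frac n{2\pi}\int_{-1}^1(1-u^2)^{\frac{n-1}2}\dd u=-\frac{\sigma_n}{\sigma_{n+1}} .
\]
So $(1+s^2)^{-(n-1)/2}F(s)$ has derivative $-\frac{\sigma_n}{\sigma_{n+1}}(1+s^2)^{-(n+1)/2}$, and it vanishes at $+\infty$. Integrating gives
\begin{equation}
\label{eq:F}
 F(s)=(1+s^2)^{\frac{n-1}2}\,(1-\Phi(v)),\qquad v=\frac s{\sqrt{1+s^2}} .
\end{equation}
The map $s\mapsto v$ takes the plane slit along $\pm\ii[1,\infty)$ conformally to the plane slit along $\pm[1,\infty)$, and it takes the open segment from $-\ii$ to $\ii$ to the imaginary axis. By continuity, \eqref{eq:F} holds on this segment.

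\emph{Step 3: releasing one sign.}
Choose $\eps_1,\dots,\eps_j$ positive and $\eps_{j+1},\dots,\eps_m$ negative, and add \eqref{eq:signed} for the two values of $\eps_0$. This gives
\[
 I_j+I_{j-1}=\frac1{p!}\int_\R y_+^p\,\omega(y)\dd y,
\]
where $\omega$ is the convolution of $\Lambda$, $j$ copies of $\Lambda\mathbf 1_{y>0}$, and $m-j$ copies of $\Lambda\mathbf 1_{y<0}$. This includes $j=0$, because $\psi_\eps$ vanishes if all signs are negative. For imaginary $s$, let $\hat\omega(s)=\int e^{sy}\omega(y)\dd y$. By \eqref{eq:fourier}, it vanishes for $|s|\ge1$, and by \eqref{eq:F},
\[
 \hat\omega(s)=(1+s^2)^{\frac{(n-1)(m+1)}2}\,\Phi(v)^j(1-\Phi(v))^{m-j}\qquad(|s|<1).
\]
For $\eta>0$, Fourier inversion of $e^{-\eta y}y_+^p$ yields
\[
 \frac1{p!}\int_\R e^{-\eta y}y_+^p\,\omega(y)\dd y=\frac1{2\pi\ii}\int_{-\ii}^{\ii}\frac{\hat\omega(s)}{(s+\eta)^{p+1}}\dd s .
\]
The expression for $\hat\omega$ is holomorphic near $0$, so we can push the path to the right of the origin and then let $\eta\to0$. Finally, we substitute $s=v/\sqrt{1-v^2}$, with $1+s^2=(1-v^2)^{-1}$ and $\dd s=(1-v^2)^{-3/2}\dd v$. The total exponent of $1-v^2$ is $\frac12[p-2-(n-1)(m+1)]=-A$, so the integral is $P_j$.
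\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m\ge1$, Lemma~\ref{lem:consec} gives $I_\ell=\sum_{j=0}^\ell(-1)^{\ell-j}P_j$, and
\[
 \sum_{j=0}^\ell(-1)^{\ell-j}\phi^j(1-\phi)^{m-j}=(1-\phi)^{m-\ell}\bigl[\phi^{\ell+1}-(\phi-1)^{\ell+1}\bigr].
\]
With \eqref{eq:I}, this is \eqref{eq:main}. For $m=0$ and $k<n$, the Beta integral \eqref{eq:beta} below gives $K_0P_0=\sigma_{n-k}\Gamma(1-\frac kn)/(n\nu_n^{1-k/n})$, which is the value of $C_{0,0}^{k,n}$ in \cite[Section 6]{EN}. In this case we set $I_0=P_0$.
\end{proof}

\para{Simplices.}
An interval of type $(\ell,m)$ contains $\binom{m-\ell}{m-j}$ simplices of dimension $j$. By \eqref{eq:I} and Lemma~\ref{lem:consec},
\[
 \frac{(j+1)!\,(m-j)!}{K_m}\sum_{\ell=0}^j\binom{m-\ell}{m-j}\Ccon
 =\sum_{\ell=0}^j\binom{j+1}{\ell+1}I_\ell=\sum_{\ell=0}^j\binom j\ell P_\ell
 =\bigl\langle(1-\phi)^{m-j}\bigr\rangle_m .
\]
Together with \eqref{eq:EN}, this determines the distribution of the radius of a typical simplex.

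\begin{corollary}[Simplices]
For $(j,k)\ne(0,n)$, the expected number of $j$-simplices with center in $\Omega$ and radius at most $r_0$ is
\[
 \sum_{m=j}^k\frac{\gamma(m+1-\frac kn;\,\rho\nu_nr_0^n)}{\Gamma(m+1-\frac kn)}\cdot
 \frac{K_m\,\langle(1-\phi)^{m-j}\rangle_m}{(j+1)!\,(m-j)!}\cdot\rho^{k/n}\|\Omega\| .
\]
\end{corollary}

\para{A probabilistic form.}
The function $\Lambda$ changes sign, so \eqref{eq:signed} is of little use for estimates. The numbers $P_j$, however, are expectations of non-negative variables. Write $G_r$ and $G_r'$ for independent Gamma variables with shape $r$ and unit scale, with $G_0=G_0'=0$. Let $Y_0,\dots,Y_m$ be independent, with $Y_0$ distributed as $G_{(n-k)/2}-G'_{(n-k)/2}$ and the others as $Y=G_{n/2}-G'_{n/2}$.

\begin{lemma}[Probabilistic Form]
\label{lem:prob}
For $|\re v|<1$, the function $M(v)=\E[e^{vY};\,Y>0]$ equals $\Phi(v)(1-v^2)^{-n/2}$. Furthermore,
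\[
 P_j=\frac1{p!}\,\E\bigl[(Y_0+\dots+Y_m)_+^p;\ Y_1,\dots,Y_j>0,\ Y_{j+1},\dots,Y_m<0\bigr].
\]
\end{lemma}
\begin{proof}
Let $v$ be real. We have $\E[e^{vY}]=(1-v^2)^{-n/2}$, and weighting the distribution of $Y$ by $e^{vY}$ turns it into that of
\begin{equation}
\label{eq:tilt}
 \tilde Y=\frac{G_{n/2}}{1-v}-\frac{G'_{n/2}}{1+v}.
\end{equation}
Now $\tilde Y>0$ iff $(G'_{n/2}-G_{n/2})/(G'_{n/2}+G_{n/2})<v$, and this ratio has distribution function $\Phi$. The first claim follows, and it extends to the strip by analyticity. For the second, insert $y_+^p/p!=\frac1{2\pi\ii}\int_{\re v=1/2}e^{vy}v^{-p-1}\dd v$ into the expectation. The resulting integrand, $M(v)^jM(-v)^{m-j}(1-v^2)^{-(n-k)/2}v^{-p-1}$, is that of $P_j$.
\end{proof}

\section{Computations}
\label{sec:comp}

For integer $n$, the integral \eqref{eq:bracket} has a finite evaluation, whose form depends on the parity of $n$. We write $[v^r]f$ for the coefficient of $v^r$ in the Taylor series of $f$.

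\begin{theorem}[Finite Form]
\label{thm:finite}
Let $g$ be a polynomial of degree at most $m$. If $n$ is even, then $g(\Phi(v))=\sum_rg_rv^r$ is a polynomial, and
\begin{equation}
\label{eq:even}
 \langle g\rangle_m=\frac1{2\,\Gamma(A)}\sum_rg_r\,\frac{\Gamma(A+\frac{p-r}2)}{\Gamma(1+\frac{p-r}2)},
\end{equation}
with $1/\Gamma=0$ at the poles. If $n$ is odd, let $Q$ be a polynomial with $Q(\phi)-Q(\phi-1)=g(\phi)$, and let $\Psi(z)=\frac{\sigma_n}{\sigma_{n+1}}\int_0^zt^{n-1}(1-t^2)^{-1/2}\dd t$. Then
\begin{equation}
\label{eq:odd}
 \langle g\rangle_m=[v^p]\,\frac{Q(\Phi(v))}{(1-v^2)^A}-(-1)^p\,[z^{2A-2}]\,\frac{Q(\Psi(z))}{(1-z^2)^{p/2+1}} .
\end{equation}
\end{theorem}
\begin{proof}
For $b>-2A$, we claim that
\begin{equation}
\label{eq:beta}
 \frac1{2\pi\ii}\int_{\re v=\frac12}\frac{\dd v}{(1-v^2)^A\,v^{b+1}}=\frac{\Gamma(A+\frac b2)}{2\,\Gamma(A)\,\Gamma(1+\frac b2)} .
\end{equation}
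For $-2A<b<0$, we move the line to the imaginary axis and get $-\frac1{2\pi}\sin(\frac{\pi b}2)\,\Gamma(-\frac b2)\Gamma(A+\frac b2)/\Gamma(A)$. This is the right-hand side, by the reflection formula. Analytic continuation in $b$ gives the rest. For even $n$, the degree of $g(\Phi(v))$ is at most $(n-1)m<2A+p$, so \eqref{eq:even} follows term by term.

For odd $n$, use the imaginary axis with its detour as the path, and substitute $v=\sin\theta$. The integrand becomes $g(f(\theta))\,a(\theta)$, where
\[
 f(\theta)=\frac{\sigma_n}{\sigma_{n+1}}\int_{-\pi/2}^\theta\cos^{n-1}t\dd t,\qquad a(\theta)=\cos^{1-2A}\theta\,\sin^{-p-1}\theta .
\]
We have $f(\theta-\pi)=f(\theta)-1$, and $a$ has period $\pi$ because $2A+p=(n-1)(m+1)+2$ is even. Hence $2\pi\ii\,\langle g\rangle_m$ is the integral of $Q(f)\,a$ along the path minus its integral along the translate of the path by $-\pi$. Since $\deg Q\le m+1$, the function $Q(f)\,a$ decays exponentially between the two paths. So $\langle g\rangle_m$ is the sum of its residues at $0$ and $-\pi/2$. In the local coordinates $v=\sin\theta$ and $z=\cos\theta$, these are the two terms of \eqref{eq:odd}.
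\end{proof}

\para{The unweighted case.}
The next statement extends the arithmetic structure of the face numbers \cite{Kab} to the individual types.

\begin{corollary}[Arithmetic]
The constant $C_{\ell,m}^{n,n}$ is rational for even $n$, and it is a polynomial in $\pi^2$ with rational coefficients for odd $n$.
\end{corollary}
\begin{proof}
Let $m\ge1$ and $c=\sigma_n/\sigma_{n+1}$, so that $K_m=2p\,(m-1)!\,n^{m-1}c^{-m}$ and $2A=nm$. For even $n$, the number $c$ and all terms of \eqref{eq:even} are rational. For odd $n$, the number $c\pi$ is rational. Both $\Phi-\frac12$ and $\Psi$ are $c$ times an odd series with rational coefficients, and $p\equiv2A-2\equiv m\pmod 2$. Hence \eqref{eq:odd} is a rational combination of the powers $c^i$ with $i\le m+1$ and $i\equiv m\pmod 2$.
\end{proof}

\para{Low dimensions.}
As a check, the formulas give $C_{0,1}^{1,2}=\frac4\pi-1$, $C_{1,4}^{4,4}=\frac53$, and $C_{4,4}^{4,4}=\frac{128}{27}$, in agreement with \cite{EN,ENR}. For the tetrahedra of a $3$-dimensional slice in $\R^4$, we have $\Phi(v)=(2+3v-v^3)/4$, $p=1$, $A=\frac{13}2$, and
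\[
 I_0=\frac{293}{330\pi}-\frac9{32},\qquad I_1=\frac3{16}-\frac{514}{1155\pi},\qquad
 I_2=\frac{293}{330\pi}-\frac3{32},\qquad I_3=\frac38 .
\]
Table~\ref{tbl:constants} shows the smallest weighted and unweighted cases not covered by \cite{EN,ENR}.

\begin{table}[ht]
\centering\small
\begin{tabular}{r||rrrr|rrrrr}
 &\multicolumn{4}{c|}{$k=3,\ n=4$}&\multicolumn{5}{c}{$k=n=5$}\\
 &$m=0$&$1$&$2$&$3$&$m=1$&$2$&$3$&$4$&$5$\\\hline\hline
$\ell=0$&1.22&0.24&0.10&0.04&0&0&0&0&0\\
$1$&&5.27&3.95&1.98&16.00&12.05&8.48&5.29&2.47\\
$2$&&&6.76&5.45&&57.35&71.44&58.46&31.31\\
$3$&&&&2.70&&&85.72&118.62&77.71\\
$4$&&&&&&&&58.42&60.20\\
$5$&&&&&&&&&15.05
\end{tabular}
\caption{The constants $\Ccon$ to two decimals. On the right, $C_{0,0}^{5,5}=1$ is omitted.}
\label{tbl:constants}
\end{table}

\section{High Dimensions}
\label{sec:high}

For fixed $k$ and $n\to\infty$, the variables $Y_i/\sqrt n$ converge with all moments to standard normal variables. Lemma~\ref{lem:prob} and Stirling's formula then give
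\[
 \lim_{n\to\infty}\Ccon=\frac{2\,m!\,(2\pi)^{(m+1)/2}(2\pi e)^{k/2}}{(\ell+1)!\,(m-\ell)!\,(p-1)!\,\sigma_{k+1}}\,\E[\psi_\eps(\xi)],
\]
where $\xi$ is standard normal in $\R^{m+1}$ and $\eps$ has $\ell+1$ positive entries. The rest of this section is about $k\to\infty$.

\para{A uniform formula.}
Lemma~\ref{lem:prob} shows that $C_{0,m}^{n,n}=0$ for $m\ge1$, so we assume $(\ell,k)\ne(0,n)$. For $0<v<1$, let
\[
 H(v)=\frac{\Phi(v)^\ell(1-\Phi(v))^{m-\ell}}{(1-v^2)^A\,v^{p+1}}
 =\frac{M(v)^\ell M(-v)^{m-\ell}}{(1-v^2)^{(n-k)/2}\,v^{p+1}} .
\]
The second expression shows that $\log H$ is strictly convex and tends to infinity at both ends. Let $v_*$ be its minimizer, and set
\[
 V=(\log H)''(v_*),\qquad\tau=\frac{p+1}{v_*^2V}\in(0,1),\qquad d=(\ell+1)n-k .
\]
Two corrections to the saddle point approximation are needed near the boundary of the range. Let $\Theta_r(\tau)$ be $\sqrt{2\pi}$ times the density at $0$ of $\sqrt{1-\tau}\,\xi_0+\sqrt{\tau/r}\,(G_r-r)$, where $\xi_0$ is standard normal and independent of $G_r$. For example, $\Theta_r(0)=1$ and $\Theta_r(1)=\sqrt{2\pi}\,r^{r-1/2}e^{-r}/\Gamma(r)$. By Lemma~\ref{lem:local}(a), $\Theta_r(\tau)\to1$ as $r\to\infty$, uniformly in $\tau$.

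\begin{theorem}[Asymptotics]
\label{thm:asymp}
As $k\to\infty$, uniformly over all $0\le\ell\le m\le k\le n$ with $(\ell,k)\ne(0,n)$,
\[
 \Ccon=(1+o(1))\,\frac{K_m}{(\ell+1)!\,(m-\ell)!}\;\Theta_{p+1}(\tau)\,\Theta_{d/2}(1)\;\frac{\Phi(v_*)H(v_*)}{\sqrt{2\pi V}} .
\]
\end{theorem}
\begin{proof}
Write $v=v_*$ and $x=v\sqrt n$. It suffices to show that every sequence of parameters with $k\to\infty$ has a subsequence along which the formula holds. We may thus assume that each of $\ell$, $m-\ell$, $p$, $n-k$ is constant or tends to infinity, and that $\tau$ and $x$ converge, the latter possibly to infinity.

\emph{Step 1: exponential tilting.}
Let $U_+$ and $U_-$ be the variable $\tilde Y$ in \eqref{eq:tilt}, conditioned to be positive and negative, respectively. Let
\[
 Z=\frac{G_{(n-k)/2}}{1-v}-\frac{G'_{(n-k)/2}}{1+v},\qquad W=\frac{G_{p+1}}v .
\]
Let $T_j$ be the sum of $j$ copies of $U_+$, $m-j$ copies of $U_-$, $Z$, and $-W$, all independent, and let $f_j$ be its density. The density of $W$ is $v^{p+1}e^{-vy}y_+^p/p!$, so Lemma~\ref{lem:prob} gives
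\begin{equation}
\label{eq:tilted}
 P_j=q^{\ell-j}H(v)f_j(0),\qquad q=\frac{1-\Phi(v)}{\Phi(v)} .
\end{equation}
The variable $T_\ell$ has mean $(\log H)'(v)=0$ and variance $V$. The first of these facts reads
\begin{equation}
\label{eq:mean}
 \ell\,\E U_++\frac{(n-k)v}{1-v^2}=(m-\ell)\,\E|U_-|+\frac{p+1}v .
\end{equation}
All summands of $T_j$ are log-concave, except for $Z$ if $n-k=1$.

The density of $Y$ is even and log-concave, and $\E[e^{tY}]<\infty$ iff $|t|<1$. Its logarithmic derivative on $(0,\infty)$ therefore lies in $[-1,0]$, and that of the density of $|U_-|$ lies in $[-1-v,-v]$. Integration by parts gives
\begin{equation}
\label{eq:Uminus}
 \tfrac12\le\E|U_-|\le\tfrac1v,\qquad\E U_-^2\le\tfrac2v\,\E|U_-| .
\end{equation}
Since $M(-v)\le\frac12\le\Phi(v)$, we also have
\begin{equation}
\label{eq:q}
 q\le(1-v^2)^{n/2}\le e^{-x^2/2}.
\end{equation}
Because $n\to\infty$, the variable $\tilde Y$ is asymptotically normal, with mean $nv/(1-v^2)$ and variance of order $n/(1-v)^2$. There are two cases, and in both the moments converge by Appendix~\ref{app}.
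\begin{itemize}
\item[(B)] If $x\to x_0<\infty$, then $U_\pm/\sqrt n$ converges to a normal variable with mean $x_0$ and variance $1$, conditioned on its sign. The left-hand side of \eqref{eq:mean} is $O((\ell+1)\sqrt n)$, and the right-hand side is at least of order $(k-\ell)\sqrt n$. Hence $\ell\to\infty$.
\item[(U)] If $x\to\infty$, then $\Phi(v)\to1$ by \eqref{eq:q}, so $U_+$ is asymptotically normal.
\end{itemize}
In either case, $\Var U_+$ is of order $n/(1-v)^2$ and $\Var U_-=O(n)$. In case (U), the latter follows from \eqref{eq:Uminus}.

\emph{Step 2: a local limit.}
We claim that $\sqrt{2\pi V}f_\ell(0)$ and $\Theta_{p+1}(\tau)\Theta_{d/2}(1)$ have the same positive limit.

Suppose first that $d\to\infty$. Each of the following three parts of $T_\ell$ is asymptotically normal or has variance $o(V)$.
\begin{itemize}
\item The sum of the $U_+$, if not empty, is asymptotically normal. This follows from Lyapunov's theorem if $\ell\to\infty$, and otherwise we are in case (U).
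\item The variable $Z$ is asymptotically normal if $n-k\to\infty$. Otherwise $\ell\ge1$, and $\Var Z=O((1-v)^{-2})=o(\Var U_+)$.
\item The sum of the $U_-$ is asymptotically normal if $m-\ell\to\infty$. Otherwise $p\to\infty$ or $\ell\to\infty$. Its variance is then both $O(v^{-2})$ and $O(\Var U_+)$, which is $o(V)$ because $V\ge(p+1)v^{-2}+\ell\Var U_+$.
\end{itemize}
The remaining part, $W$, has variance $\tau V$. So $-T_\ell/\sqrt V$ has the same weak limit as the variable that defines $\Theta_{p+1}(\tau)$. Apart from the negligible summand $Z$ when $n-k=1$, both are log-concave. Lemma~\ref{lem:local}(a) shows that their densities at $0$ have the same positive limit, and $\Theta_{d/2}(1)\to1$.

Suppose next that $d$ is constant, which means $\ell=0$ and $n-k=d$. By \eqref{eq:mean} and \eqref{eq:Uminus}, $dv/(1-v^2)\ge k/2$, so $v\to1$. Write $T_0=G_{d/2}/(1-v)+L$. The same two relations give
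\[
 \Var L\le d+\frac2v\Bigl(m\,\E|U_-|+\frac{p+1}v\Bigr)=d+\frac{2d}{1-v^2}=o\bigl((1-v)^{-2}\bigr).
\]
Hence $(1-v)^2V\to d/2$ and $\tau\to0$, which implies $\Theta_{p+1}(\tau)\to1$. The variable $L$ is log-concave even for $d=1$. Indeed, $W$ contains a summand $G_1/v$, and the density of $G'_{1/2}/(1+v)+G_1/v$ is proportional to $e^{-vy}\int_0^yt^{-1/2}e^{-t}\dd t$, where the integral is concave in $y$. Applying Lemma~\ref{lem:local}(b) to $(1-v)T_0$ gives $\sqrt{2\pi V}f_0(0)\to\Theta_{d/2}(1)$.

\emph{Step 3: from $P_\ell$ to $I_\ell$.}
By \eqref{eq:tilted} and Step 2, it remains to show that $I_\ell/P_\ell-\Phi(v)\to0$.

In case (U), we need $I_\ell/P_\ell\to1$. This is trivial for $\ell=0$. For $\ell\ge1$, we have $0\le P_\ell-I_\ell=I_{\ell-1}\le P_{\ell-1}$. Remove one copy of $U_+$ from $T_\ell$, and also remove $Z$ if $n-k=1$. What remains is log-concave and is an independent summand of $T_{\ell-1}$. Its variance, $s^2$, satisfies $s\ge1/v$ and $V\le s^2+O(n/(1-v)^2)$. So $f_{\ell-1}(0)=O(1/s)$, and \eqref{eq:tilted}, \eqref{eq:q} and Step 2 give, for $n\ge4$,
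\[
 \frac{P_{\ell-1}}{P_\ell}=O\Bigl(\frac{q\sqrt V}s\Bigr)=O\Bigl(q\Bigl(1+\frac x{1-v}\Bigr)\Bigr)=O\bigl((1+x)e^{-x^2/4}\bigr)\to0 .
\]

In case (B), we have $\ell\to\infty$, and $q$ converges to some $q_0\in(0,1]$. Fix $r\ge0$. We get $T_{\ell-r}$ from $T_\ell$ by exchanging $r$ summands of size $O(\sqrt n)=o(\sqrt V)$. Thus $f_{\ell-r}(0)/f_\ell(0)\to1$ by Lemma~\ref{lem:local}(a), and $P_{\ell-r}/P_\ell\to q_0^r$. By Lemma~\ref{lem:mono}, the ratios $I_{\ell-r}/P_\ell$ lie in $[0,1]$, so along a further subsequence each of them has a limit, $y_r$. Lemma~\ref{lem:consec} gives $y_r+y_{r+1}=q_0^r$, and therefore
\[
 y_r=\frac{q_0^r}{1+q_0}+(-1)^r\eta
\]
for some $\eta$. The $y_r$ are nonincreasing by Lemma~\ref{lem:mono}, so they converge, which forces $\eta=0$. Hence $y_0=1/(1+q_0)=\lim\Phi(v)$.
\end{proof}

\para{The typical interval.}
On the exponential scale, the dependence on $n$ disappears. Let $N$ be the standard normal distribution function, and for $x>0$ define
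\[
 \varphi(x)=\sqrt{2\pi}\,x\,e^{x^2/2},\qquad
 R_{\ell,m}(x)=k^{k/2}\,x^{-k}\,\varphi(x)^m\binom m\ell N(x)^\ell N(-x)^{m-\ell}.
\]
Let $x_1=0.3722\ldots$ solve $\varphi(x)=1$, and let $x_2=0.5060\ldots$ solve $\varphi(x)N(x)=1$. The type of the \emph{typical interval} equals $(\ell,m)$ with probability proportional to $\Ccon$.

\begin{corollary}[Growth Rates]
Let $k\to\infty$, with arbitrary $n\ge k$.
\begin{enumerate}
\item If $\ell/k\to\lambda>0$ and $m/k\to\mu<1$, then $\Ccon=e^{o(k)}\min_xR_{\ell,m}(x)$.
\item We have $\sum_{\ell,m}\Ccon=k^{k/2}(1/x_1+o(1))^k$ and $\sum_mC_{m,m}^{k,n}=k^{k/2}(1/x_2+o(1))^k$, where $1/x_1\approx2.686$ and $1/x_2\approx1.976$.
\item The type of the typical interval, divided by $k$, converges in probability to
\[
 \Bigl(\frac{N(x_1)}{1+x_1^2},\ \frac1{1+x_1^2}\Bigr)\approx(0.567,\ 0.878).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The constants $C_{0,m}^{n,n}\le1$ can be ignored. Stirling's formula gives $\sigma_{n+1}/\nu_n=\sqrt{2\pi n}\,(1+O(1/n))$ and then, uniformly in the type and in $n$,
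\[
 \frac{K_m}{(\ell+1)!\,(m-\ell)!}=e^{O(\log k)}\,k^{k/2}\binom m\ell(2\pi)^{m/2}n^{-p/2}.
\]
For $v=x/\sqrt n$, with $x$ in a compact subset of $(0,\infty)$, we have $M(\pm v)=(1+o(1))e^{x^2/2}N(\pm x)$. Therefore
\begin{equation}
\label{eq:rate}
 \frac{K_m}{(\ell+1)!\,(m-\ell)!}\,vH(v)=e^{o(k)}R_{\ell,m}(x).
\end{equation}
Under the hypothesis of (1), the convex functions $\frac1k\log H(x/\sqrt n)$ and $\frac1k\log R_{\ell,m}(x)$ converge locally uniformly, up to additive constants, to
\[
 u(x)=\tfrac\mu2x^2+\lambda\log N(x)+(\mu-\lambda)\log N(-x)-(1-\mu)\log x .
\]
This function is strictly convex and tends to infinity at both ends, so their minimizers converge to that of $u$. We are in case (B), so $2\le v_*^2V=O(k)$, and (1) follows from Theorem~\ref{thm:asymp} and \eqref{eq:rate}.

Since $y_+^p/p!\le e^{vy}v^{-p}$, Lemma~\ref{lem:prob} gives $I_\ell\le P_\ell\le vH(v)$ for every $v\in(0,1)$. Thus
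\begin{equation}
\label{eq:upper}
 \Ccon\le e^{o(k)}R_{\ell,m}(x)
\end{equation}
for each fixed $x$, uniformly in the type. Taking $x=x_1$, and $x=x_2$ for $\ell=m$, gives the upper bounds in (2). For the lower bounds, note that $u'(x_1)=0$ if $\mu=1/(1+x_1^2)$ and $\lambda=\mu N(x_1)$, and that $u'(x_2)=0$ if $\lambda=\mu=1/(1+2x_2^2)$. By (1), these types attain the upper bounds.

To prove (3), fix $\delta>0$. If $|\ell-mN(x_1)|\ge\delta k$, then the binomial probability in $R_{\ell,m}(x_1)$ is exponentially small in $k$. Next, $R_{\ell,m}(x)\le k^{k/2}(\varphi(x)^{m/k}/x)^k$, and the logarithmic derivative of $\varphi(x)^{m/k}/x$ at $x_1$ is $[\frac mk(1+x_1^2)-1]/x_1$. If $|\frac mk(1+x_1^2)-1|\ge\delta$, then moving $x$ a small fixed distance from $x_1$, in the appropriate direction, gains an exponentially small factor in \eqref{eq:upper}. By (2), all these types together have vanishing probability.
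\end{proof}

\section{Discussion}
\label{sec:disc}

With Theorem~\ref{thm:main}, the expected numbers of intervals and simplices are explicit for all $k\le n$ and every radius threshold. The proof separates the points by writing their density as a superposition of Gaussians, and the asymptotics rest on the positivity in Lemma~\ref{lem:prob}. We close with three questions.
\begin{itemize}
\item The variables $Y_i$ appear only after a change of contour. Is there a geometric proof of Lemma~\ref{lem:consec} in which they arise directly?
\item Lemma~\ref{lem:gauss} is linear in the weight of each point. For which Poisson--Laguerre tessellations other than slices does it lead to equally explicit formulas?
\item Theorem~\ref{thm:asymp} comes without a rate of convergence. Is its relative error $O(1/k)$ over the whole range?
\end{itemize}

\appendix
\section{On Log-concave Densities}
\label{app}

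A real random variable is \emph{log-concave} if it has a density with concave logarithm. We use the following standard facts; see \cite{CS,SaW}. Gamma variables with shape at least $1$ are log-concave, and the class is closed under independent sums, affine maps, exponential tilting, and conditioning on half-lines. There are absolute constants $C,c>0$ such that every log-concave density with mean $0$ and variance $s^2$ satisfies
\begin{equation}
\label{eq:lc}
 f(y)\le\frac Cs\,e^{-c|y|/s}.
\end{equation}
In particular, its third absolute moment is $O(s^3)$. So Lyapunov's theorem applies to any triangular array whose rows consist of a growing number of independent copies of a log-concave variable. Finally, if log-concave variables converge weakly to a non-degenerate limit, then the limit is log-concave, all moments converge, and the densities converge locally uniformly in the interior of its support.

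\begin{lemma}[Local Limits]
\label{lem:local}
Let $L_i$ be log-concave with density $f_i$, and let $B_i$ be independent of $L_i$. Write $a_i=\E[f_i(-B_i)]$ for the density of $L_i+B_i$ at $0$.
\begin{enumerate}
\item[(a)] If $B_i\to0$ in probability and $L_i$ converges weakly to a non-degenerate variable with mean $0$ and log-concave density $f$, then $a_i\to f(0)>0$.
\item[(b)] If $\E L_i=0$, $\Var L_i\to0$, and all $B_i$ have the same density $f$, which is continuous at $0$, then $a_i\to f(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the mean lies in the interior of the support, so $f(0)>0$ and $f_i\to f$ uniformly near $0$. The $f_i$ are uniformly bounded by \eqref{eq:lc}, and the claim follows. In (b), we have $a_i=\int f(-y)f_i(y)\dd y$. For each $\delta>0$, \eqref{eq:lc} shows that $f_i\to0$ uniformly on $|y|\ge\delta$, so this part of the integral vanishes in the limit. On $|y|<\delta$, the mass of $f_i$ tends to $1$, and $f$ is close to $f(0)$ if $\delta$ is small.
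\end{proof}

\end{document}
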